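# Rough learning curves and the law of early stopping in Langevin regression with power-law kernel spectra

Claude

*Autonomous unpublished manuscript*

## Abstract

Mean-field theories of neural scaling laws describe an averaged learning curve, whereas early stopping acts on a single run. We determine the law of that run for Langevin training of a linear model with $P$ samples, $N$ features, inverse temperature $\beta$ and kernel eigenvalues $i^{-1-\alpha}$. The test error obeys a functional central limit theorem with explicit covariance. On short time scales it is a fractional Brownian motion with Hurst index $1/(2+2\alpha)$, although the training noise is white. The best stopping time of a run therefore has relative fluctuations of order $(P\beta)^{-1/(3+4\alpha)}$, whose limit law is the location of the minimum of a fractional Brownian motion plus a parabola. We also determine the optimal stopping time of the averaged curve. The known formula $t^*=\beta\alpha/(2+2\alpha)$ is its high-temperature limit. As the temperature is lowered, $t^*$ diverges at a critical point if $N<P$, approaches $\beta/4$ if $N=P$, and grows only logarithmically in $\beta$ if $N>P$.

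## 1 Introduction

The test error of large networks falls as a power of data and training time (Kaplan et al., 2020). Linear models with power-law spectra reproduce this behavior and can be analyzed in detail. Kramp, Lindner and Helias (2026), henceforth KLH, developed a dynamical mean-field theory for such a model under Langevin training. Thermal noise accumulates while the bias decays, so the mean test error has a minimum. Replacing the sample covariance by its expectation, they located it at

$$t^*=\frac{\beta}{2}\,\frac{\alpha}{1+\alpha},\tag{1}$$

independently of $P$ and $N$ at that order of approximation.

Two questions remain. The first is when (1) is valid and what replaces it otherwise. The second is how well the minimum of the averaged curve predicts the minimum of a run. Self-averaging of the error does not settle this, because the curve is flat at its minimum and the position of that minimum depends on the fine structure of the fluctuations. We answer both questions with proofs. In particular, we

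- prove a functional central limit theorem for the test error, including weight decay and label noise (Theorem 1);
- show that the learning curve is locally a fractional Brownian motion whose roughness is fixed by the spectral exponent (Theorem 2);
- replace (1) by a phase diagram in $\beta/P^\alpha$ and $N/P$ (Theorem 3);
- obtain the joint limit law of the best stopping time of a run and of the error saved by stopping there (Theorem 4).

## 2 Related works

Among static approaches, Canatar et al. (2021) computed the mean error of kernel regression with replicas. Cheng and Montanari (2024) and Misiakiewicz and Saeed (2024) proved dimension-free versions of such formulas.

Dynamical approaches include Krogh and Hertz (1992) and Advani et al. (2020) for isotropic data, and Bordelon et al. (2024) for power-law data. Atanasov et al. (2025) derived two-point deterministic equivalents for these dynamics. The strongest rigorous result we know is due to Cheng (2026), who proves dimension-free equivalents, with error bounds, for the noise-averaged risk of analytic spectral filters, including gradient flow. Our Lemmas 2 and 3(a) are of this known type, and we include short proofs only to cover our limit. Yang et al. (2026) derive stopping laws for ensembles under noiseless gradient flow at $N=P$. Boncoraglio and Zdeborová (2026) determine when stopping helps kernel gradient flow under label noise. These results concern averaged errors.

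Fluctuations have been studied for online SGD (Balasubramanian et al., 2023) and stochastic gradient flow (Veiga et al., 2024). Wen et al. (2026) obtain Gaussian fluctuations of the loss as a function of the learning rate, and bound single-run fluctuations in power-law models. Tan et al. (2021) model gradient noise as fractional, whereas in our setting fractional behavior arises from white noise.

That white noise acting on many relaxing modes produces fractional Brownian motion is known for the solution of the stochastic heat equation (Swanson, 2007; Mueller and Wu, 2008). Minimizers of rough processes with a parabolic drift go back to Chernoff (1964) and Kim and Pollard (1990), and to McKeague and Sen (2010) in the fractional case. We borrow their argmin method. To our knowledge the fluctuation laws and the temperature phase diagram below are new. KLH is the closest earlier work.

## 3 Setup

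We use the model of KLH. Let $\alpha>0$ and

$$a=1+\alpha,\qquad \theta=\alpha/a,\qquad H=1/(2a).$$

The features $\psi_1,\dots,\psi_P\in\mathbb R^N$ are independent centered Gaussian vectors with covariance $\operatorname{diag}(i^{-a})$. The labels are $y_\mu=\bar w^\top\psi_\mu+\epsilon_\mu$, with independent $\bar w\sim\mathcal N(0,I)$ and $\epsilon_\mu\sim\mathcal N(0,\sigma^2)$. The student starts at $w(0)=0$ and follows

$$dw=-\nabla\mathcal H\,dt+\sqrt{2/\beta}\,dW,\qquad \mathcal H=\frac12\sum_\mu(y_\mu-w^\top\psi_\mu)^2+\frac{|w|^2}{2g\beta}.$$

The test error of a run is the random function

$$\mathcal L(t)=\frac12\sum_i i^{-a}\big(\bar w_i-w_i(t)\big)^2 .$$

The symbol $\mathbb E$ averages over data, teacher and both noises.

The natural large parameter is $k=(P\beta)^{1/a}$, the number of modes that can relax within time $\beta$. All limits are taken as

$$k\to\infty,\qquad k/P\to\rho\in[0,\infty),\qquad N/k\to n\in(0,\infty],\tag{2}$$

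with $\gamma=1/g\ge0$ and $\omega=\beta\sigma^2\ge0$ fixed. Note that $\rho^a=\lim\beta/P^\alpha$. We will see that (1) belongs to $\rho=0$, $n=\infty$, $\gamma=\omega=0$, which we call the *KLH regime*.

## 4 Theory

### 4.1 Background

Put $s=t/\beta$, $v(s)=\bar w-w(\beta s)$, and

$$\Lambda=\operatorname{diag}(\Lambda_i),\quad \Lambda_i=(k/i)^a,\qquad Q=\beta\sum_\mu\psi_\mu\psi_\mu^\top=\frac1P\Lambda^{1/2}Z^\top Z\Lambda^{1/2},$$

where $Z$ is a standard Gaussian $P\times N$ matrix. The rescaled test error is

$$Y(s)=P\beta\,\mathcal L(\beta s)=\tfrac12v(s)^\top\Lambda v(s),$$

so that $\mathcal L=(P\beta)^{-\theta}\,Y/k$. With a new standard Brownian motion $W$,

$$dv=[-(Q+\gamma)v+\gamma\bar w-\xi]\,ds+\sqrt2\,dW,\qquad v(0)=\bar w,\tag{3}$$

where $\xi\sim\mathcal N(0,\omega Q)$ given $Q$. Write $\Omega=q+\gamma$ and $\Phi_s(q)=(1-e^{-\Omega s})/\Omega$. Solving (3) shows that, given $Q$, the process $v$ is centered Gaussian with covariance $c_{s,s'}(Q)$, where

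$$c_{s,s'}(q)=(1-q\Phi_s)(1-q\Phi_{s'})+\omega q\,\Phi_s\Phi_{s'}+\frac{e^{-\Omega|s-s'|}-e^{-\Omega(s+s')}}{\Omega}.\tag{4}$$

We abbreviate $c_s=c_{s,s}$.

### 4.2 First and second order statistics

For $\lambda>0$, define $K=K(\lambda)\in(0,1]$ and $m(\lambda)$ by

$$K+\rho\int_0^n\frac{K\,dx}{K+\lambda x^a}=1,\qquad m(\lambda)=\int_0^n\frac{dx}{K+\lambda x^a}.\tag{5}$$

The first left-hand side increases in $K$, so the solution is unique, and $K=1/(1+\rho m)$. This is the scaling limit of the equation of KLH for their memory kernel. By Lemma 2, $m(\lambda)=\int\nu(dq)/(q+\lambda)$ for a positive measure $\nu$ on $[0,\infty)$. Define

$$\ell(s)=\frac12\int c_s\,d\nu,\qquad (T\varphi)(q)=\varphi(q)-\rho\int\frac{\varphi(q)-\varphi(p)}{q-p}\,\nu(dp).$$

**Theorem 1.** *Let $J\subset(0,\infty)$ be a compact interval. Then $\mathbb EY/k\to\ell$ uniformly on $J$, together with two derivatives. The process $k^{-1/2}(Y-\mathbb EY)$ converges in law in $C(J)$ to a centered Gaussian process with covariance*

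$$\Sigma(s,s')=\frac12\int q\,\big(Tc_{s,s'}\big)(q)^2\,\nu(dq),$$

*and $\Sigma(s,s)>0$.*

The first statement is the mean-field prediction. The second quantifies self-averaging: relative fluctuations are of order $(P\beta)^{-1/(2a)}$, however large $N$ is.

### 4.3 Time dynamics of the generalization error

Let $B_H$ be two-sided fractional Brownian motion, the continuous centered Gaussian process with $B_H(0)=0$ and $\operatorname{Var}(B_H(u)-B_H(u'))=|u-u'|^{2H}$.

**Theorem 2.** *Let $s_k\to s>0$ and $h\to0$ be deterministic, with $kh^{1/a}\to\infty$. Put $\tilde Y=Y-\mathbb EY$. Then, in law and locally uniformly in $u$,*

$$\frac{\tilde Y(s_k+hu)-\tilde Y(s_k)}{\sqrt{kh^{1/a}}}\Longrightarrow\varsigma(s)B_H(u),\qquad \varsigma(s)^2=\Gamma(\theta)\big[2^{1/a}+2\omega+4\rho\,\ell(s)\big].$$

The exponent has a simple origin. During a lag $h$, about $kh^{1/a}$ modes lose their memory, and each changes $Y$ by an amount of order one. The three terms of $\varsigma^2$ come from thermal noise alone, from its interaction with label noise, and from its interaction with the finite sample. The Hurst index depends only on $\alpha$ and is always below $1/2$.

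Both theorems are proved in Appendix B.

## 5 Neural Scaling Laws

### 5.1 Early stopping on average

Assume in this subsection that the ridge matches the label noise, $1/(g\beta)=\sigma^2$, that is, $\gamma=\omega$. This includes the case $\gamma=\omega=0$, for which (1) was derived. For $r\in(0,\infty]$ define

$$\Psi(z)=z-\int_0^r\frac{z\,dy}{1+zy^a}\quad(z>-r^{-a}),\qquad p_r=-\min\Psi .$$

**Theorem 3.** *Let $\gamma=\omega$. The mean error $\mathbb E\mathcal L$ has a unique minimizer $t^*\in[0,\infty)$. If $\inf\operatorname{supp}\nu<1$, then $t^*/\beta\to s^*$, the unique root of*

$$\int(1-q)e^{-2qs}\,\nu(dq)=0.\tag{6}$$

*This root is the unique minimizer of $\ell$, and $\ell''(s^*)>0$. Otherwise $\ell$ is strictly decreasing and $t^*/\beta\to s^*=\infty$.*

*For $\rho=0$, $s^*$ is finite if and only if $n>1$, and $s^*=\theta/2$ when $n=\infty$.*

*For $\rho>0$, $s^*$ depends only on $\alpha$, $b=\lim\beta/P^\alpha$ and $r=\lim N/P$. At fixed $r$ it tends to $\theta/2$ as $b\to0$, and:*

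1. *If $r<1$, then $s^*$ is finite if and only if $b<b_c=1/p_r$, and $s^*\sim\frac34(1-b/b_c)^{-1}$ as $b\uparrow b_c$.*
2. *If $r=1$, then $s^*$ is finite for all $b$, and $s^*\to1/4$ as $b\to\infty$.*
3. *If $r>1$, then $s^*$ is finite for all $b$, and as $b\to\infty$,*
$$\lim\frac{t^*}{P^\alpha}=b\,s^*=\frac{\log b-\frac32\log\log b+O(1)}{2p_r}.$$

The proof is in Appendix C. Formula (1) is thus asymptotically exact when $\beta\ll P^\alpha$ and $P\beta\ll N^{a}$. Outside this range $t^*$ depends on both $P$ and $N$. For $N=P$ and $\alpha=1/2$, as in the stopping-time simulations of KLH, the ratio $t^*/\beta$ moves from $1/6$ at high temperature to $1/4$ at low temperature.

### 5.2 Early stopping in a single run

We return to general $\gamma$ and $\omega$ and fix a training budget $S\beta$. Let $t^*$ minimize $\mathbb E\mathcal L$ on $[0,S\beta]$, and let $\tau$ minimize the realized curve $\mathcal L$ on the same interval.

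**Theorem 4.** *Suppose $\ell$ has a unique minimizer $s^*$ on $(0,S]$, with $s^*<S$ and $\ell''(s^*)>0$. Put $\delta=(P\beta)^{-1/(3+4\alpha)}$ and*

$$V(u)=\tfrac12\ell''(s^*)u^2+\varsigma(s^*)B_H(u).$$

*Then $t^*/\beta\to s^*$, and*

$$\left(\frac{\tau-t^*}{\beta\,\delta},\ \frac{\mathcal L(\tau)-\mathcal L(t^*)}{(P\beta)^{-\theta}\,\delta^2}\right)\Longrightarrow\Big(\operatorname*{argmin}_{u\in\mathbb R}V,\ \min_{u\in\mathbb R}V\Big).$$

The proof is in Appendix D. By Theorem 3, the hypothesis holds for a matched ridge whenever $s^*<S$.

In the KLH regime all constants are explicit:

$$\ell(s^*)=\tfrac12\Gamma(\theta)\theta^{-\theta},\qquad \ell''(s^*)=\tfrac2\alpha\Gamma(\theta)\theta^{-\theta},\qquad\varsigma^2=2^{1/a}\Gamma(\theta).\tag{7}$$

Self-similarity of $B_H$ then gives

$$(P\beta)^{\frac1{3+4\alpha}}\,\frac{\tau-t^*}{\beta}\Longrightarrow\left(\frac{\alpha\,\theta^\theta\,2^H}{\sqrt{\Gamma(\theta)}}\right)^{\frac1{2-H}}\operatorname*{argmin}_u\big(u^2+B_H(u)\big).$$

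For $\alpha=1/2$ we have $H=1/3$. The error then has relative fluctuations $(P\beta)^{-1/3}$, while the best stopping time has the larger relative fluctuations $(P\beta)^{-1/5}$. Stopping at $\tau$ instead of $t^*$ saves a fraction of order $(P\beta)^{-2/5}$ of the error.

## 6 Discussion

The spectral exponent that sets the neural scaling law also sets the roughness of each learning curve. This roughness makes the best checkpoint of a run much less reproducible than its error. Even so, the deterministic time $t^*$ is nearly optimal. An oracle that sees the whole test curve up to the budget gains only a fraction of order $(P\beta)^{-2/(3+4\alpha)}$. The time $t^*$ itself should be computed from (6) once $\beta$ is comparable to $P^\alpha$.

Our results are asymptotic. They assume Gaussian features, an isotropic Gaussian teacher and continuous time. The limits in $b$ in Theorem 3 are taken after (2). For an unmatched ridge, uniqueness and nondegeneracy of the minimum of $\ell$ are hypotheses. We have not treated finite validation sets or minibatch noise, and we report no simulations.

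## Impact Statement

This is a theoretical study of a solvable learning model. We see no direct societal risk.

# Appendix

Positive constants $C,c$ do not depend on $k$ and may change between lines. By (2), $k\le CP$.

## A Spectral estimates

We use two spaces of functions on $[0,\infty)$.

- $\mathcal C$ consists of the continuous $\varphi$ for which $\varphi^\infty=\lim_{q\to\infty}q\varphi(q)$ exists and is finite. Its norm is $\|\varphi\|=\sup(1+q)|\varphi|$.
- $\mathcal C^1\subset\mathcal C$ consists of the functions $F(1/(1+q))$ with $F\in C^1[0,1]$ and $F(0)=0$. Its norm is $\|\varphi\|_1=\sup(1+q)^2|\varphi'|$.

The resolvents $q\mapsto1/(q+\lambda)$, $\lambda>0$, span a dense subspace of each. Indeed, differentiating at $\lambda=1$ produces all powers $(1+q)^{-j}$, and Weierstrass' theorem applies. For $\varphi\in\mathcal C^1$,

$$\left|\frac{\varphi(q)-\varphi(p)}{q-p}\right|\le\frac{\|\varphi\|_1}{(1+q)(1+p)}.\tag{8}$$

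For $0<h\le1$ put $\varphi_h(q)=h\varphi(hq)$, so that $\|\varphi_h\|\le\|\varphi\|$. Let $(q_j,u_j)$ be the eigenpairs of $Q$, and define

$$\mathcal B(\varphi,\chi)=\operatorname{tr}\big[\Lambda\varphi(Q)\Lambda\chi(Q)\big]=\sum_{j,l}(u_j^\top\Lambda u_l)^2\varphi(q_j)\chi(q_l).$$

Comparison with an integral gives

$$d(\lambda):=\operatorname{tr}\Lambda(\Lambda+\lambda)^{-1}\le Ck\lambda^{-1/a}.$$

Let $Q_\mu$ denote $Q$ with sample $\mu$ removed.

**Lemma 1.** *There is a constant $\lambda_0$ such that the events $\mathcal G_\mu=\{\Lambda\preceq4Q_\mu+\lambda_0\}$ have an intersection $\mathcal G$ of probability at least $1-Pe^{-cP}$. On $\mathcal G$, for $\varphi,\chi\in\mathcal C$ and $0<h\le1$,*

$$\|\Lambda^{1/2}\chi(Q)\Lambda^{1/2}\|_{\rm op}\le C\|\chi\|,\quad \operatorname{tr}\Lambda|\varphi_h|(Q)\le Ckh^{1/a}\|\varphi\|,\quad|\mathcal B(\varphi_h,\chi)|\le Ckh^{1/a}\|\varphi\|\|\chi\|.\tag{9}$$

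*If $\lambda\to\infty$, then $(Q+\lambda)^{-1}$ lies between $(1\pm o_p(1))(\Lambda+\lambda)^{-1}$ in the positive semidefinite order.*

*Proof.* We use the following bound of Koltchinskii and Lounici (2017). For $P$ centered Gaussian samples whose covariance has norm at most one and trace $d$, and for $x\ge1$, the sample covariance is within $C\big(\sqrt{(d+x)/P}+(d+x)/P\big)$ of its mean in operator norm, with probability at least $1-e^{-x}$. Applied to the covariance $\Lambda(\Lambda+\lambda)^{-1}$, this bounds

$$\|(\Lambda+\lambda)^{-1/2}(Q-\Lambda)(\Lambda+\lambda)^{-1/2}\|_{\rm op}.$$

The last claim follows because $d(\lambda)/P\to0$. Taking instead a large constant $\lambda_0$, $x=cP$ and $P-1$ samples gives $2Q_\mu+\lambda_0\succeq(\Lambda+\lambda_0)/2$ with probability at least $1-e^{-cP}$. This is $\mathcal G_\mu$.

On $\mathcal G$ we have $(Q+\lambda)^{-1}\preceq C(\Lambda+\lambda)^{-1}$, uniformly for $\lambda$ bounded away from zero. Since $|\varphi_h(q)|\le\|\varphi\|/(q+1/h)$, the first two bounds in (9) follow. They imply the third, because $|\mathcal B(\varphi_h,\chi)|\le\mathcal B(|\varphi_h|,|\chi|)$. ∎

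**Lemma 2.** *Fix $\lambda>0$, and put $R=(Q+\lambda)^{-1}$ and $\pi_i=\Lambda_i/(\Lambda_i+1)$. There are numbers $K_k\to K(\lambda)$ such that*

$$\mathbb E\Big[1_{\mathcal G}\Big|\Lambda_iR_{ii}-\frac{\Lambda_i}{\lambda+\Lambda_iK_k}\Big|\Big]\le\frac{C\pi_i}{\sqrt P}.\tag{10}$$

*The function $m$ is the Stieltjes transform of a positive measure $\nu$ of infinite mass, and $k^{-1}\operatorname{tr}\Lambda\varphi(Q)\to\int\varphi\,d\nu$ in $L^1$ for every $\varphi\in\mathcal C$.*

*Proof.* Let $\zeta_i$ be the $i$-th column of $Z$. Put $G=P^{-1}\sum_i\Lambda_i\zeta_i\zeta_i^\top$, and let $G_i$ omit the $i$-th term. The Schur complement formula gives

$$R_{ii}=\frac1{\lambda+\Lambda_i\hat K_i},\qquad\hat K_i=\frac\lambda P\zeta_i^\top(G_i+\lambda)^{-1}\zeta_i.$$

Put $\hat K=\frac\lambda P\operatorname{tr}(G+\lambda)^{-1}$. The matrix $\lambda(G_i+\lambda)^{-1}$ is independent of $\zeta_i$ and has norm at most one. Its trace differs from $P\hat K$ by at most one. Hence $\mathbb E(\hat K_i-\hat K)^2\le C/P$.

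Since $G$ and $Q$ have the same nonzero eigenvalues,

$$1-\hat K=\frac1P\operatorname{tr}QR=\frac1P\sum_i\frac{\Lambda_i\hat K_i}{\lambda+\Lambda_i\hat K_i}.$$

On $\mathcal G$ we have $\Lambda_iR_{ii}\le C\pi_i$. Replacing $\hat K_i$ by $\hat K$ therefore changes the $i$-th summand by at most $C\pi_i|\hat K_i-\hat K|$. Also $\sum_i\pi_i\le Ck$.

The function

$$x\mapsto x+\frac1P\sum_i\frac{\Lambda_ix}{\lambda+\Lambda_ix}$$

has slope at least one. Let $K_k$ be the point at which it equals one. The preceding estimates give $\mathbb E[1_{\mathcal G}|\hat K_i-K_k|]\le CP^{-1/2}$. Convergence of Riemann sums gives $K_k\to K(\lambda)>0$. On $\mathcal G$, the difference in (10) is at most $C\pi_i|\hat K_i-K_k|/K_k$, which proves (10).

Summing over $i$ gives $k^{-1}\operatorname{tr}\Lambda R\to m(\lambda)$ in probability. By (9) and density, $k^{-1}\operatorname{tr}\Lambda\varphi(Q)$ converges for all $\varphi\in\mathcal C$ to a bounded positive functional. By Riesz' theorem this functional is $\int\varphi\,d\nu$ plus a multiple of $\varphi^\infty$. The multiple vanishes because $m(\lambda)\to0$ as $\lambda\to\infty$. The mass of $\nu$ is $\lim_{\lambda\to\infty}\lambda m(\lambda)=\infty$. Finally, the convergence holds in $L^1$ because the trace is $O(k)$ on $\mathcal G$ and $O(k^a)$ everywhere. ∎

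**Lemma 3.** *The following limits hold in probability. In (a), $\varphi,\chi\in\mathcal C^1$. In (b) and (c), $\varphi,\chi\in\mathcal C$, $h\to0$ and $kh^{1/a}\to\infty$.*

$$\text{(a)}\quad \frac{\mathcal B(\varphi,\chi)}k\to\int q\,T\varphi\,T\chi\,d\nu,$$

$$\text{(b)}\quad\frac{\mathcal B(\varphi_h,\chi)}{kh^{1/a}}\to\Big(\chi^\infty+\rho\int\chi\,d\nu\Big)\int_0^\infty x^{-a}\varphi(x^{-a})\,dx,$$

$$\text{(c)}\quad\frac{\mathcal B(\varphi_h,\chi_h)}{kh^{1/a}}\to\int_0^\infty x^{-2a}\varphi(x^{-a})\chi(x^{-a})\,dx.$$

*Proof.* On $\mathcal G$, both sides of each statement are uniformly bounded bilinear forms, by (8) and (9). It therefore suffices to treat $\varphi=1/(q+\lambda')$ and $\chi=1/(q+\lambda)$. Write $R'$ and $R$ for the corresponding resolvents of $Q$.

(a) Put $M=\Lambda^{1/2}R\Lambda^{1/2}$ and $M'=\Lambda^{1/2}R'\Lambda^{1/2}$, so that $\mathcal B(\varphi,\chi)=\operatorname{tr}M'M$. Let $M_\mu,M'_\mu$ be the same matrices for $Q_\mu$, and let $z_\mu$ be the $\mu$-th row of $Z$. The Sherman–Morrison formula gives

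$$\operatorname{tr}\Lambda RQR'=\frac1P\sum_\mu\frac{z_\mu^\top M'_\mu M_\mu z_\mu}{(1+z_\mu^\top M_\mu z_\mu/P)(1+z_\mu^\top M'_\mu z_\mu/P)}.$$

The event $\mathcal G_\mu$ is independent of $z_\mu$. On it, $M_\mu$ and $M_\mu'$ have norm $O(1)$ and trace $O(k)$. Each of the three quadratic forms is therefore within $O(\sqrt k)$ of its trace in $L^2$.

The differences $M_\mu-M$ and $M'_\mu-M'$ have rank one and norm $O(1)$. Dropping the index $\mu$ thus changes each trace by $O(1)$. Since the denominators are at least one,

$$\operatorname{tr}\Lambda RQR'=\frac{\mathcal B(\varphi,\chi)}{(1+\operatorname{tr}M/P)(1+\operatorname{tr}M'/P)}+O_p(\sqrt k).$$

Now apply Lemma 2 to the three traces, and note that $T\chi=(1+\rho m(\lambda))\chi$, and likewise for $\varphi$.

(b) Here $\varphi_h(Q)=(Q+\lambda'/h)^{-1}$ and $\Lambda R\Lambda\succeq0$. The last claim of Lemma 1 gives

$$\mathcal B(\varphi_h,\chi)=(1+o_p(1))\sum_i\frac{\Lambda_i}{\Lambda_i+\lambda'/h}\,\Lambda_iR_{ii}.$$

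By (10), replacing $\Lambda_iR_{ii}$ with $\Lambda_i/(\lambda+\Lambda_iK_k)$ costs $O_p(kh^{1/a}P^{-1/2})$. With $i=xkh^{1/a}$, the summand becomes

$$\frac1{(1+\lambda'x^a)(K_k+\lambda hx^a)}.$$

The mesh in $x$ tends to zero and the range tends to $(0,\infty)$. By dominated convergence, the normalized sum tends to $K(\lambda)^{-1}\int_0^\infty(1+\lambda'x^a)^{-1}dx$. This is (b), since $1/K=1+\rho m$ and $\chi^\infty=1$.

(c) Use Lemma 1 to replace both resolvents by those of $\Lambda$, and take the same Riemann limit. ∎

**Lemma 4.** *For $\varphi\in\mathcal C^1$, $\operatorname{Var}(\operatorname{tr}\Lambda\varphi(Q))\le C\|\varphi\|_1^2$.*

*Proof.* Normalize $\|\varphi\|_1=1$. The differential of the trace is $\operatorname{tr}(D\,dQ)$. In the eigenbasis of $Q$, the entry $D_{jl}$ is $u_j^\top\Lambda u_l$ times the divided difference of $\varphi$ at $q_j,q_l$. The squared gradient with respect to $Z$ is therefore $(4/P)\operatorname{tr}(DQD\Lambda)$.

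On $\mathcal G$, use $\Lambda\preceq C(Q+1)$, then (8) and (9), to bound it by

$$\frac CP\sum_{j,l}\frac{(u_j^\top\Lambda u_l)^2}{(1+q_j)(1+q_l)}\le\frac{Ck}P\le C.$$

Off $\mathcal G$ it is at most $C\|\Lambda\|_{\rm op}\operatorname{tr}\Lambda^2\le Ck^{3a}$, and $k^{3a}Pe^{-cP}\to0$. The Gaussian Poincaré inequality finishes the proof. ∎

## B Generalization error: proofs of Theorems 1 and 2

Fix a compact interval $J\subset(0,\infty)$ and decompose

$$Y=\bar Y+\Delta+X,\qquad\bar Y=\mathbb EY,\quad\Delta=\mathbb E[Y|Q]-\bar Y,\quad X=Y-\mathbb E[Y|Q].$$

**The mean.** We have $\mathbb E[Y(s)|Q]=\frac12\operatorname{tr}\Lambda c_s(Q)$. By (4), each $c_{s,s'}$ with $s,s'>0$ lies in $\mathcal C^1$, the map $s\mapsto c_s$ is smooth from $(0,\infty)$ into $\mathcal C^1$, and $c_s^\infty=1+\omega$.

Lemma 2 and compactness of $J$ give $\bar Y/k\to\ell$ uniformly, with two derivatives. Lemma 4, applied to $c_s$ and $\partial_sc_s$, gives

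$$\mathbb E\sup_J|\Delta|\le C.\tag{11}$$

**Increments.** By Wick's formula,

$$\operatorname{Cov}(X(s),X(s')\,|\,Q)=\tfrac12\mathcal B(c_{s,s'},c_{s,s'}).\tag{12}$$

Let $f(x)=(1-e^{-x})/x$, and let $s,s'\in J$ with $h=|s-s'|\le1$. In the norm of $\mathcal C$,

$$c_{s'}=c_s+O(h),\qquad c_{s,s'}=c_s-f_h+O(h).$$

Indeed, the only term of (4) that is not Lipschitz in time is $e^{-\Omega h}/\Omega$, and $(1-e^{-\Omega h})/\Omega=f_h(q)(1+O(h))$. Inserting these expansions in (12) gives, on $\mathcal G$,

$$\operatorname{Var}(X(s')-X(s)\,|\,Q)=2\mathcal B(f_h,c_s)-\mathcal B(f_h,f_h)+O(kh).\tag{13}$$

By (9), this is at most $Ckh^{2H}$.

Given $Q$, the increments of $X$ are centered Gaussian quadratic forms. By hypercontractivity, their $L^p$ norms are at most $C_p\sqrt k\,h^H$. Kolmogorov's criterion with $pH>1$ then gives tightness for both rescalings in Theorems 1 and 2. It also gives, on $\mathcal G$,

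$$\mathbb E\Big[\sup_{s'\in J,\ |s'-s|\le h}|X(s')-X(s)|\ \Big|\ Q\Big]\le C\sqrt k\,h^H.\tag{14}$$

**Gaussianity.** Given $Q$, a fixed linear combination of values of $X$ has the form $\sum_l\kappa_l(g_l^2-1)$, with independent standard Gaussians $g_l$. The first bound in (9), with $\chi=c_s$, shows that $\max_l|\kappa_l|\le C$ on $\mathcal G$.

Divide by a normalization that tends to infinity, so that the coefficients tend uniformly to zero. If the conditional variance converges in probability to a constant, the Lindeberg theorem gives a Gaussian limit with that variance. By (11), $\Delta$ is negligible under any such normalization. It remains to compute the variances.

**Proof of Theorem 1.** Equation (12) and Lemma 3(a) give the covariance $\Sigma$. Since $c_s(q)\ge c/(1+q)$ and $\mathcal B$ is monotone on nonnegative functions, Lemma 3(a) also gives $\Sigma(s,s)\ge c\int q(1+q)^{-2}d\nu$. This is positive, since $\nu$ has infinite mass and is finite on compact sets. ∎

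**Proof of Theorem 2.** We have

$$\int_0^\infty(1-e^{-x^{-a}})\,dx=\Gamma(\theta),\qquad\int_0^\infty(1-e^{-x^{-a}})^2dx=(2-2^{1/a})\Gamma(\theta).$$

Apply (13) and Lemma 3(b),(c) to the times $s_k+hu$ and $s_k+hu'$. The term $O(kh)$ is $o(kh^{1/a})$, and $c_{s_k+hu}\to c_s$ in $\mathcal C$. The conditional variance of the increment, divided by $kh^{1/a}$, therefore tends to

$$|u-u'|^{1/a}\,\Gamma(\theta)\Big[2\big(1+\omega+2\rho\ell(s)\big)-(2-2^{1/a})\Big]=\varsigma(s)^2|u-u'|^{2H}.$$

Polarization determines all covariances. ∎

## C Optimal stopping on average: proof of Theorem 3

**Uniqueness.** Differentiating (4) gives

$$\tfrac12\partial_sc_s=(1-q)e^{-2\Omega s}+(\omega-\gamma)\,q\,\Phi_se^{-\Omega s}.$$

For $\omega=\gamma$, the sign of $\ell'(s)$ is thus that of $1-\bar q(s)$, where $\bar q(s)$ is the mean of the probability measure proportional to $e^{-2qs}\nu(dq)$.

The derivative of $\bar q$ is $-2$ times the variance of that measure, so it is negative. We have $\bar q(0+)=\infty$, because $\nu$ has infinite mass but is finite on compact sets. Also $\bar q(\infty)=\inf\operatorname{supp}\nu$. This proves the stated dichotomy for $\ell$, including $\ell''(s^*)>0$.

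The same argument applies to $\bar Y$, with the finite measure $\mathbb E\sum_j(u_j^\top\Lambda u_j)\delta_{q_j}$ in place of $\nu$. This measure charges $[0,1)$ and is not a point mass. So $\bar Y'$ changes sign at most once and is eventually positive, and $t^*$ is unique. Since $\bar Y'/k\to\ell'$, we obtain $t^*/\beta\to s^*$.

**The case $\rho=0$.** Here $K=1$, and $\nu$ is the image of $x^{-a}dx$ on $(0,n)$ under $x\mapsto x^{-a}$. Its support starts at $n^{-a}$. For $n=\infty$,

$$A_0(s):=\int e^{-2qs}\,d\nu=\frac{\Gamma(\theta)}a(2s)^{-\theta},$$

so $\bar q=\theta/(2s)$ and $s^*=\theta/2$. When $\gamma=\omega=0$, we have $\ell=\frac12A_0+\int_0^sA_0$, which yields (7).

**The case $\rho>0$.** Write $\nu$ as $b/\rho$ times the image of a measure $\Pi$ under $p\mapsto bp$. In (5), substitute $y=\rho x$, $\lambda=b\mu$ and $z=\mu/K$. This gives

$$\int\frac{\Pi(dp)}{p+\mu}=\frac{z(\mu)}\mu-1,\qquad\Psi(z(\mu))=\mu.\tag{15}$$

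So $\Pi$ does not depend on $b$. With $A(x)=\int e^{-xp}\,\Pi(dp)$, equation (6) becomes

$$-\frac{A'(x)}{A(x)}=\frac1b,\qquad x=2bs^*.\tag{16}$$

The Laplace transform of $A$ is (15), and $A$ is completely monotone. We may therefore use Karamata's Tauberian theorem and the monotone density theorem (Bingham et al., 1987, §1.7), which turn power asymptotics of the transform into power asymptotics of $A$ and $A'$.

As $\mu\to\infty$, (15) is asymptotic to $C\mu^{-1/a}$. Hence $-A'/A\sim\theta/x$ as $x\to0$. By (16), $s^*\to\theta/2$ as $b\to0$.

For large $x$ we locate the spectral edge by inverting $\Psi$, as in Silverstein and Choi (1995). The function $\Psi$ is analytic with $\Psi''>0$, and $\Psi(0)=0$, $\Psi'(0)=1-r$. For $r=\infty$ it equals $z-Cz^\theta$ on $z>0$. In every case it has a unique interior minimizer $z_c$, which has the sign of $r-1$. The function $z(\mu)$ is the inverse of $\Psi$ on $(z_c,\infty)$. It is analytic for $\mu>-p_r$, with a square-root branch point at $-p_r$.

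*The case $r=1$.* Here $z_c=p_r=0$, and (15) is asymptotic to $C\mu^{-1/2}$ as $\mu\downarrow0$. Thus the support of $\Pi$ starts at zero, and $-A'/A\sim1/(2x)$ as $x\to\infty$. Equation (16) gives $x\sim b/2$, which is statement 2.

*The case $r\ne1$.* Here $p_r>0$. By (15), $\Pi$ has an atom of mass $z(0)$ at zero. This mass vanishes for $r<1$ and is positive for $r>1$. The rest of $\Pi$ has transform

$$\frac{z(\mu)-z(0)}\mu-1,$$

which is analytic on $(-p_r,\infty)$ and singular at $-p_r$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence (Landau's theorem). Therefore the support of the rest starts at $p_r$.

The function $\tilde A(x)=e^{p_rx}(A(x)-z(0))$ is then completely monotone. Differentiating the last transform near its branch point gives

$$\int_0^\infty x\tilde A(x)e^{-\varepsilon x}\,dx\sim C\varepsilon^{-1/2}\qquad(\varepsilon\downarrow0).$$

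Hence $\tilde A\sim Cx^{-3/2}$ and $-\tilde A'/\tilde A\sim3/(2x)$ as $x\to\infty$.

- For $r<1$, we get $\inf\operatorname{supp}\nu=bp_r$ and $-A'/A=p_r+(3/2+o(1))/x$. With (16), this is statement 1.
- For $r>1$, we get $\inf\operatorname{supp}\nu=0$ and $-A'/A\sim Cx^{-3/2}e^{-p_rx}$. Then (16) gives $p_rx+\frac32\log x=\log b+O(1)$, which is statement 3. ∎

## D Optimal stopping of a run: proof of Theorem 4

**Step 1: very early times are not optimal.** We show that for any $M,\eta>0$ there is $s_0>0$ with

$$\liminf_k\ \mathbb P\Big(\inf_{s\le s_0}Y(s)\ge Mk\Big)\ge1-\eta.\tag{17}$$

Choose $\varepsilon<n/2$ so small that $\varepsilon(2\varepsilon)^{-a}>9M$, and let $I=\{i:\varepsilon k<i\le2\varepsilon k\}$. Given $Q$, the drift in (3) at time $u\le1$ is centered. Its covariance is the following function of $Q$:

$$(q^2+\omega q)e^{-2\Omega u}+\Omega(1-e^{-2\Omega u})\le C(1+q)/u.$$

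Since $\mathbb EQ_{ii}=\Lambda_i\le\varepsilon^{-a}$ on $I$, the drift restricted to $I$ has expected norm at most $C_\varepsilon\sqrt{|I|/u}$. Integrate in $u$ and apply Doob's inequality to $W$. For $s_0\le1$ this gives

$$\mathbb E\sup_{s\le s_0}|v_I(s)-\bar w_I|\le C_\varepsilon\sqrt{s_0|I|}.$$

Also $|\bar w_I|^2/|I|\to1$ in probability. With probability at least $1-C_\varepsilon\sqrt{s_0}-o(1)$, we thus have $|v_I(s)|^2\ge|I|/4$ throughout $[0,s_0]$. On that event $Y(s)\ge(2\varepsilon)^{-a}|I|/8\ge Mk$ for large $k$. This proves (17).

**Step 2: consistency.** On $[s_0,S]$, Theorem 1 shows that both $\bar Y/k$ and $Y/k$ converge uniformly to $\ell$, the latter in probability. Take $M=2\ell(s^*)+2$ and $\eta<1/2$ in (17). Then $\bar Y/k>\ell(s^*)+1$ on $[0,s_0]$ for large $k$, so $s_k:=t^*/\beta\to s^*$. Since $\eta$ is arbitrary, also $\tau/\beta\to s^*$ in probability.

For large $k$ we therefore have $\bar Y'(s_k)=0$. On a fixed neighborhood of $s^*$,

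$$\bar Y(s)-\bar Y(s_k)\ge ck(s-s_k)^2.\tag{18}$$

**Step 3: the rate.** The definition of $\delta$ is equivalent to $\delta=k^{-a/(4a-1)}$. Hence

$$k\delta^2=\sqrt k\,\delta^H=\sqrt{k\delta^{1/a}}\to\infty.\tag{19}$$

By (11), $\sup|\Delta|\le ck\delta^2/4$ on the neighborhood with probability tending to one. Work on this event and on $\mathcal G$. Suppose $\tau/\beta$ lies in the neighborhood and

$$2^j\delta\le|\tau/\beta-s_k|\le2^{j+1}\delta,\qquad j\ge0.$$

Then (18) and $Y(\tau/\beta)\le Y(s_k)$ force $|X(\tau/\beta)-X(s_k)|\ge c4^jk\delta^2/2$. By (14), (19) and Markov's inequality, this has probability at most $C2^{-j(2-H)}$. These bounds are summable in $j$, so $(\tau/\beta-s_k)/\delta$ is tight.

**Step 4: the limit.** Taylor's formula for $\bar Y$, Theorem 2 with $h=\delta$, and (19) give

$$\frac{Y(s_k+\delta u)-Y(s_k)}{k\delta^2}\Longrightarrow\tfrac12\ell''(s^*)u^2+\varsigma(s^*)B_H(u)=V(u),$$

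locally uniformly in $u$.

Almost surely $V(u)\to\infty$ as $|u|\to\infty$, so $V$ attains its minimum. A continuous Gaussian process on $\mathbb R$ whose increments all have nonzero variance almost surely attains its minimum at no more than one point (Kim and Pollard, 1990, Lemma 2.6).

On a compact interval, the location and the value of the minimum are continuous in the uniform norm at every function with a unique minimizer. Together with the tightness from Step 3, this gives their joint convergence, as in the argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2). Substituting $\mathcal L=(P\beta)^{-\theta}Y/k$ completes the proof. ∎
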